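\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\O{\mathcal{O}}
\def\J{\mathcal{J}}
\def\pp{\mathbb{P}}
\def\qq{\mathbb{Q}}
\def\zz{\mathbb{Z}}
\def\kk{\mathbf{k}}
\def\mm{\mathfrak{m}}
\def\ida{\mathfrak{a}}
\def\hh{\hat h}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Uniform bounds for integral points in orbits of endomorphisms of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silverman conjectured that an orbit of a rational function of minimal resultant, whose second iterate is not a polynomial, contains a number of integers bounded in terms of the degree alone. We deduce this conjecture, and an extension of it to every dimension, from Vojta's height inequality with empty divisor.

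Let $\phi$ be an endomorphism of $\pp^N$ of minimal resultant and let $D$ be an effective divisor. If $D$ contains no totally periodic subvariety, the $(D,S)$-integral points of any orbit lie on a hypersurface whose degree is bounded in terms of $N$, $\deg\phi$, $\deg D$ and $|S|$. If $D$ avoids the highly ramified periodic subvarieties, as is automatic for general $\phi$, the number of integral points in a Zariski-dense orbit is bounded in the same terms. An unconditional example on $\pp^2$ shows that it is not enough to assume that $D$ itself is not totally periodic.
\end{abstract}

\section{Introduction}

The subject of this paper is how many points of an orbit
$\O_\phi(P)=\{P,\phi(P),\phi^2(P),\ldots\}$ of an endomorphism $\phi$ of $\pp^N$ can be integral with respect to a divisor. We look for bounds that do not depend on the map, the divisor, the starting point, or the primes that are inverted.

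On the projective line, Silverman \cite{sil} proved that an orbit contains finitely many $S$-integers unless $\phi^2$ is a polynomial. The number of integers is not bounded in terms of $\deg\phi$, since a conjugation $z\mapsto qz$ clears any finite set of denominators. Silverman conjectured that such changes of variable are the only obstacle. Call $\phi\in\qq(z)$ \emph{affine minimal} if no conjugation $z\mapsto az+b$ over $\qq$ lowers the absolute value of its resultant.

\begin{conjecture}[{Silverman \cite[Conjecture 3.47]{ads}}]\label{conj:sil}
For each $d\ge2$ there is a constant $M(d)$ with the following property. If $\phi\in\qq(z)$ is affine minimal of degree $d$ and $\phi^2$ is not a polynomial, then every infinite orbit in $\pp^1(\qq)$ contains at most $M(d)$ integers.
\end{conjecture}

This is the dynamical counterpart of Lang's conjecture on integral points of minimal Weierstrass equations. Hsia and Silverman \cite{hs} proved a bound containing a term of the shape $\log^+(h(\phi)/\hh_\phi(P))$, and Bruin and Molnar \cite{bm} found minimal maps with many integers in an orbit.

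In higher dimensions, the results we know of concern one map and one divisor at a time. Levin and Yasufuku \cite{ly} asked whether a Zariski-dense set of integral points in an orbit forces $\phi$ to have a nonempty completely invariant proper closed subset. They proved this for $\pp^2$ under the Lang--Vojta conjecture. Under Vojta's conjecture, Yasufuku \cite{yas} and Matsuzawa \cite{mat} obtained non-density on $\pp^N$ from conditions on the pullbacks of the divisor and on their ramification. Unconditionally, Huang and Xie \cite{hx} proved finiteness on $\pp^2$ for certain invariant divisors, and for long runs of consecutive integral points.

We will work under the following case of Vojta's conjecture. For a number field $k$, put $\Delta(k)=\log|\mathrm{disc}\,k|/[k:\qq]$.

\begin{conjecture}[Vojta \cite{vojta,vojta_abc}]\label{conj:vojta}
Let $k_0$ be a number field and $\delta\ge1$. Let $Y$ be a smooth projective variety over $k_0$, let $A$ be ample on $Y$, and let $\eta>0$. There is a proper closed subset of $Y$ outside which all points $y$ with $[k_0(y):k_0]\le\delta$ satisfy
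\[
h(K_Y,y)\le\Delta(k_0(y))+\eta\,h(A,y)+O(1).
\]
\end{conjecture}

A proof of Vojta's conjecture was announced in December 2026 by OpenAI \cite{oai}, and another by Alp\"oge and a collaborator. We have not checked these proofs or their exact scope, so we keep the conjecture as an explicit hypothesis. From now on $k_0$ and $\delta$ are fixed, and $k$ denotes any extension of $k_0$ of degree at most $\delta$. For results over a single field one takes $\delta=1$, and only rational points are involved.

The \emph{degree} of an endomorphism is that of the forms defining it. We call $\phi$ \emph{minimal} over $k$ if no $\PGL_{N+1}(k)$-conjugate has a resultant ideal of smaller norm. For an effective divisor $D$, a finite set of places $S$ containing the archimedean ones, and $0<\epsilon<1$, put
\[
I_\epsilon(\phi,P,D,S)=\Big\{Q\in\O_\phi(P)\setminus\Supp D:\ \sum_{v\notin S}\lambda_v(D,Q)\le(1-\epsilon)(\deg D)\hh_\phi(Q)\Big\}.
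\]
The $(D,S)$-integral points are those for which the sum is zero, so this set contains all integral points of the orbit. An irreducible subvariety $Z$ of $\pp^N_{\bar k}$ is \emph{totally periodic} if $\phi^{-m}(Z)=Z$ for some $m\ge1$.

\begin{theorem}\label{thm:A}
Assume Conjecture \ref{conj:vojta} for $(k_0,\delta)$. Given $N,e,s\ge1$, $d\ge2$ and $0<\epsilon<1$, there is a constant $M$ with the following property. Let $\phi$ be a minimal endomorphism of $\pp^N$ of degree $d$ over $k$. Let $D$ be an effective divisor of degree $e$ over $k$ whose support contains no totally periodic subvariety, and let $|S|\le s$. Then for every $P\in\pp^N(k)$, the set $I_\epsilon(\phi,P,D,S)$ lies on a hypersurface of degree at most $M$.
\end{theorem}

Since $[k:\qq]\le2|S|$, the full conjecture makes $M$ depend only on $N,d,e,|S|,\epsilon$. Every endomorphism is conjugate to a minimal one, and a conjugation preserves integrality once $S$ is enlarged. So Theorem \ref{thm:A} answers the question of Levin and Yasufuku in all dimensions. That qualitative consequence is close to \cite{mat}; the new point is the uniformity. For $N=1$ a hypersurface of degree $M$ has at most $M$ points, and we obtain the following.

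\begin{corollary}\label{cor:sil}
Conjecture \ref{conj:vojta} for $k_0=\qq$ and $\delta=1$ implies Conjecture \ref{conj:sil}.
\end{corollary}

We can also count points in higher dimensions. Call an irreducible subvariety $Z$ with $\phi^m(Z)=Z$ \emph{highly ramified} if the local degree of $\phi^m$ at a general point of $Z$ is at least $d^m$. For points of $\pp^1$ this is the same as being totally periodic.

\begin{theorem}\label{thm:B}
In the situation of Theorem \ref{thm:A}, suppose that $\Supp D$ meets no highly ramified periodic subvariety and that $\O_\phi(P)$ is Zariski dense. Then
\[
\#I_\epsilon(\phi,P,D,S)\le M',
\]
where $M'$ depends only on $k_0,\delta,N,d,e,s,\epsilon$.
\end{theorem}

For $\phi$ in a dense Zariski-open set of endomorphisms, the hypotheses on $D$ hold for \emph{every} divisor (Example \ref{ex:general}). On the other hand, the most direct extension of Conjecture \ref{conj:sil} to $\pp^2$ is false. Example \ref{ex:counter} gives minimal quadratic maps over $\qq$ with Zariski-dense orbits containing arbitrarily many points integral with respect to a line that is not totally periodic.

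The proofs treat three ranges of an orbit separately. Points that are small compared with $\phi$ are handled by Vojta's inequality on fibered powers. Points that are small compared with $D$ are handled by an argument in the style of Runge. A quasi-integral point beyond both ranges produces a valuation, and its backward orbit leads to the excluded subvariety.

Section 2 fixes notation. Section 3 derives two consequences of Vojta's inequality, and Section 4 contains two unconditional lemmas on endomorphisms. The theorems are proved in Section 5. Sections 6 and 7 give examples and open questions.

\section{Definitions and Notation}

\subsection{Heights and multiplicities}

Absolute values are normalized as in \cite{bg}, so that the product formula holds and heights are absolute. For a vector or a tuple of forms, $\|\cdot\|_v$ is the largest absolute value of a coefficient, and $h=\sum_v\log\|\cdot\|_v$. If $D$ is defined by a form $G$ of degree $e$, then
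\[
\lambda_v(D,Q)=\lambda_v(G,Q)=\log\frac{\|G\|_v\|Q\|_v^e}{|G(Q)|_v},\qquad
\sum_v\lambda_v(G,Q)=e\,h(Q)+h(G).
\]

Let $F=(F_0,\ldots,F_N)$ define $\phi$, and put $h(\phi)=h(F)$. The resultant $\Res F$ has degree $\rho=(N+1)d^N$ in the coefficients. Put
\[
r_v(\phi)=\log\big(\|F\|_v^\rho/|\Res F|_v\big),\qquad r(\phi)=\sum_{v\text{ finite}}r_v(\phi).
\]
Thus $\phi$ is minimal when it minimizes $r$ among its conjugates over $k$. Let $h_{\min}(\phi)$ be the least height of such a conjugate, and put
\[
H(\phi)=\max(1,h_{\min}(\phi)).
\]
The canonical height satisfies \cite{cs}
\begin{equation}\label{eq:cs}
|\hh_\phi-h|\le C(N,d)\,(h(\phi)+1).
\end{equation}

For an endomorphism over a field of characteristic $0$ and a scheme point $z$, let $\mu_\phi(z)$ be the length of $\O_z/\mm_{\phi(z)}\O_z$. This is the local degree of $\phi$ at a geometric point over $z$. It is upper semicontinuous, lies between $1$ and $d^N$, and is multiplicative under composition because $\phi$ is flat. We write $\mu_\phi(Z)$ for its value at the generic point of $Z$.

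\subsection{Sequences}

We prove uniformity by examining a sequence of counterexamples. Fix a nonprincipal ultrafilter on the positive integers. Limits, the symbols $O$ and $o$, and the words ``almost all'' refer to this ultrafilter, and assertions about sequences are meant for almost all indices. Two positive sequences are \emph{incomparable} if their ratio tends to $0$ or $\infty$.

Given extensions $k_i/k_0$ of degree at most $\delta$, let $\kk$ be their ultraproduct. A point $x\in\pp^N(\kk)$ is a sequence of points $x_i\in\pp^N(k_i)$, and $h(x)$ is the sequence of their heights. If $T\to\infty$, the elements of height $O(T)$ form a subfield $\kk_T$. The elements of height $o(T)$ also form a subfield.

For $K=k_0(b_1,\ldots,b_r)\subset\kk$, let $\Delta(K)$ be the sequence $\Delta(k_0(b_{1,i},\ldots,b_{r,i}))$. Each of these number fields is generated over $k_0$ by at most $\delta$ of the $b_{j,i}$. So the discriminant bound of \cite{sil_disc} gives
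\begin{equation}\label{eq:disc}
\Delta(K)\le C(k_0,\delta)\big(1+\max_jh(b_j)\big),
\end{equation}
with a constant independent of $r$.

Suppose that $K\subset\kk_T$, and let $Y$ be a smooth projective model of $K$ over $k_0$. The inclusion of $K$ defines a point $y\in Y(\kk)$ which avoids every proper closed subset of $Y$. All its heights are $O(T)$, and those attached to effective divisors are bounded below. Conjecture \ref{conj:vojta} gives
\begin{equation}\label{eq:vojta}
h(K_Y,y)\le\Delta(K)+o(T).
\end{equation}

A sequence $\Theta$ of sets $\Theta_i\subset\pp^N(k_i)$ is \emph{bounded in degree} if the $\Theta_i$ lie on hypersurfaces of degree $O(1)$. It is \emph{bounded in size} if $\#\Theta_i=O(1)$.

\begin{lemma}\label{lem:select}
Take ``bounded'' in either sense. If $\Sigma$ is not bounded and $\Theta^1,\Theta^2,\ldots$ are bounded, then some $x\in\Sigma$ lies in none of the $\Theta^j$. In the case of degree, we may also take $x$ generic over any given countable subfield of $\kk$.
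\end{lemma}

\begin{proof}
For each $j$, we have $\Sigma_i\not\subset\Theta_i^1\cup\cdots\cup\Theta_i^j$ for almost all $i$. Given $i$, take the largest $j\le i$ for which this holds, and choose $x_i\in\Sigma_i$ outside the union. For the last assertion, add to the list the countably many hypersurfaces defined over the subfield.
\end{proof}

\section{Consequences of Vojta's inequality}

Conjecture \ref{conj:vojta} is assumed in this section, except in Lemma \ref{lem:noeth}. We use multiplier ideals $\J$ as in \cite[Chapter 9]{laz}, and in particular two facts on a smooth projective variety $X$.
\begin{itemize}
\item (Nadel vanishing.) If $\ida\otimes\O(A)$ is globally generated and $\Lambda-cA$ is ample, then $H^1(X,\O(K_X+\Lambda)\otimes\J(\ida^c))=0$. The same holds for a product of rational powers of ideals.
\item If $\Gamma$ is an effective divisor and $c\ord_z\Gamma<1$, then $\J(c\Gamma)$ is trivial near $z$.
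\end{itemize}

\subsection{Points of small canonical height}

The first ingredient is a form of the dynamical Lang height conjecture \cite[Conjecture 4.98]{ads}. For polynomials in one variable, Looper \cite{looper} derived that conjecture from a generalized $abc$ conjecture. Our use of fibered powers goes back to Viehweg \cite{vie} and to Caporaso, Harris and Mazur \cite{chm}.

\begin{proposition}\label{prop:small}
There are $c>0$ and $M$, depending only on $k_0,\delta,N,d$, such that for every $\phi$ of degree $d$ over $k$, the points $Q\in\pp^N(k)$ with $\hh_\phi(Q)\le cH(\phi)$ lie on a hypersurface of degree at most $M$.
\end{proposition}

\begin{proof}
Otherwise there are $\phi_i$ over $k_i$ for which the sets
\[
\Sigma_i=\{Q\in\pp^N(k_i):\hh_{\phi_i}(Q)\le H(\phi_i)/i\}
\]
are not bounded in degree. Conjugate so that $h(\phi)=h_{\min}(\phi)$, and write $H=H(\phi)$. By \eqref{eq:cs} and Northcott's theorem, $H\to\infty$. Call $x\in\pp^N(\kk)$ \emph{small} if $\hh_\phi(x)=o(H)$. Then $\phi(x)$ is small too, and $h(x)\le C_1H$ with $C_1=C_1(N,d)$. By Lemma \ref{lem:select}, there are arbitrarily many small points that are generic and independent over $K=k_0(\phi)$.

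Let brackets denote determinants of size $N+1$. For points $y,y'$ and $N$-tuples of points $\mathbf u,\mathbf u'$, define the cross-ratio
\[
\chi(y,y';\mathbf u,\mathbf u')=\frac{[y',\mathbf u]\,[y,\mathbf u']}{[y,\mathbf u]\,[y',\mathbf u']}.
\]

\medskip
\noindent\emph{Claim.} There is a constant $C_0$, independent of $m$, with the following property. Let $x_1,\ldots,x_p$, with $p=m(2N+2)$, be small points that are generic and independent over $K$. Divide them into $m$ tuples $(y,y';\mathbf u,\mathbf u')$, with cross-ratios $\chi_1,\ldots,\chi_m$. Then $\sum_jh(\chi_j)\le C_0H$.
\medskip

To prove this, choose a smooth projective model $B$ of $K$ on which the coefficients of $\phi$ generate a line bundle $L$. Let $b\in B(\kk)$ be the point defined by $K$, let $A$ be very ample on $B$, and let $\beta=\dim B\ge1$. Put $X=B\times(\pp^N)^p$, with hyperplane classes $L_1,\ldots,L_p$. We omit pullbacks from the notation.

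Fix $n\ge1$. The forms $F^n_0,\ldots,F^n_N$ defining $\phi^n$ have degree $d_n=(d^n-1)/(d-1)$ in the coefficients of $F$. Evaluated on the $a$-th factor they generate an ideal sheaf $\ida_a$. Put $\ida=\prod_a\ida_a$. This ideal is globally generated after twisting by
\[
\Lambda_0=d^n\sum_aL_a+pd_nL,
\]
and it is trivial where $\Res F\ne0$. Put
\[
c=\frac{N+2}{d^n+1},\qquad t=\lceil cpd_n\rceil,\qquad
\Lambda=(N+2)\sum_aL_a+tL+(\beta+1)A.
\]
Then
\begin{equation}\label{eq:Lambda}
\Lambda=c\Lambda_0+c\sum_aL_a+(t-cpd_n)L+(\beta+1)A.
\end{equation}
Sections of $K_X+\Lambda$ are multilinear forms in $p$ points, with coefficients in $H^0(B,K_B+tL+(\beta+1)A)$. Let $\Pi$ be the product, over the $m$ tuples, of $[y,\mathbf u][y',\mathbf u']$. We show that there is a coefficient $\sigma\ne0$ for which $\sigma\Pi$ lies in
\[
\mathcal S=H^0\big(X,\O(K_X+\Lambda)\otimes\J(\ida^c)\big).
\]

This is a linear condition on $\sigma$, so it may be checked over $\bar k_0$. Let $\mm$ be the ideal of the fiber over a point $b_0$ where $\Res F\ne0$. Then $\J(\ida^c\mm^\beta)=\J(\ida^c)\mm$, and $\Lambda-c\Lambda_0-\beta A$ is ample by \eqref{eq:Lambda}. By Nadel vanishing, the form $\Pi$ on this fiber extends to an element of $\mathcal S$. Permutations of the $p$ factors preserve $\ida$, and hence $\mathcal S$. Antisymmetrize the extension in each of the $2m$ blocks $(y,\mathbf u)$ and $(y',\mathbf u')$. The result has the form $\sigma\Pi$, with $\sigma(b_0)\ne0$.

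Now exchange $y$ and $y'$ in the tuples indexed by a subset $J\subset\{1,\ldots,m\}$. This gives the element $\sigma\Pi\prod_{j\in J}\chi_j$ of $\mathcal S$. Together these $2^m$ sections define the Segre image of $(\chi_1,\ldots,\chi_m)$, whose height is $\sum_jh(\chi_j)$.

Let $Y\to X$ be a log resolution with $\ida\O_Y=\O(-E)$, and lift $(b,x_1,\ldots,x_p)$ to $\xi\in Y(\kk)$. Elements of $\mathcal S$ are sections of $K_Y+\Lambda-\lfloor cE\rfloor$, so
\[
\sum_jh(\chi_j)\le h(K_Y+\Lambda-\lfloor cE\rfloor,\xi)+O(1).
\]
We have $h(\Lambda_0-E,\xi)=\sum_ah(\phi^n(x_a))+O(1)$. The fractional part of $cE$ is at most $E_{\mathrm{red}}$, which is at most the divisor of the section $\Res F$ of $\rho L$. Also $h(L,b)=H+O(1)$. Thus \eqref{eq:vojta} and \eqref{eq:Lambda} give
\[
\sum_jh(\chi_j)\le\Delta(K(x_1,\ldots,x_p))+2cpC_1H+(1+\rho)H+(\beta+1)h(A,b)+o(H).
\]
Choose $n$ so that $cp\le1$. By \eqref{eq:disc}, the right side is then at most a multiple of $H$ that does not depend on $m$. This proves the claim.

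Let $q=\binom{N+2d}{N}$. By a \emph{frame} we mean a point $y$, $N$-tuples $\mathbf u_0,\ldots,\mathbf u_N$, and points $x_1,\ldots,x_q$. A frame gives coordinates $X_a=[\,\cdot\,,\mathbf u_a]/[y,\mathbf u_a]$, in which
\[
(X_a/X_0)(x)=\chi(y,x;\mathbf u_a,\mathbf u_0).
\]
Take $m$ frames made of small points, all generic and independent over $K$. Replacing $x_t$ by $\phi(x_t)$ preserves these properties. So the claim applies to each of the $2Nq$ affine coordinates of the points $x_t$ and $\phi(x_t)$. Hence for one of the frames, all these coordinates have height at most $2NqC_0H/m$.

Let $F$ define $\phi$ in the coordinates of that frame. It solves the linear equations
\[
F'_a(x_t)=(X_a/X_0)(\phi(x_t))\,F'_0(x_t)\qquad(1\le a\le N,\ 1\le t\le q)
\]
in a tuple $F'$ of forms of degree $d$. For any solution, $F'_aF_0-F'_0F_a$ has degree $2d$ and vanishes at $q$ generic points, so it is zero. The $F_a$ have no common factor, so $F'$ is a scalar multiple of $F$. Cramer's rule now gives
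\[
H=h_{\min}(\phi)\le h(F)\le C(N,d)\,(C_0H/m+1).
\]
For large $m$ this contradicts $H\to\infty$.
\end{proof}

\begin{lemma}\label{lem:noeth}
Given $N,d,M$, there is an integer $\ell$ such that a hypersurface of degree at most $M$ containing $P,\phi(P),\ldots,\phi^\ell(P)$ contains $\O_\phi(P)$.
\end{lemma}

\begin{proof}
Take the coordinates $X$, the coefficients of $F$, and those of a form $G$ of given degree as indeterminates over $\qq$. The ideal generated by all the $G(F^j(X))$ is generated by finitely many of them.
\end{proof}

\begin{corollary}\label{cor:lang}
There is $c'>0$, depending only on $k_0,\delta,N,d$, such that $\hh_\phi(P)>c'H(\phi)$ whenever $P\in\pp^N(k)$ has a Zariski-dense orbit.
\end{corollary}

\begin{proof}
One of $P,\ldots,\phi^\ell(P)$ lies off the hypersurface of Proposition \ref{prop:small}. So we may take $c'=c/d^\ell$.
\end{proof}

\subsection{Approximation at one place}\label{sec:place}

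For a finite place $v$, let $p_v$ be its residue characteristic. Put $p_v=2$ if $v$ is archimedean. Let $T\to\infty$, and let $v=(v_i)$ be a sequence of places. Then
\[
w(a)=\lim\frac{-\log|a_i|_{v_i}}{T_i}
\]
is a nonarchimedean real valuation on $\kk_T$. It vanishes on nonzero elements of height $o(T)$.

Let $K\subset\kk$ be generated over $k_0$ by finitely many elements of height $o(T)$. A point $x\in\pp^N(\kk_T)$ extends over the valuation ring of $w$, which contains $K$. The image $z\in\pp^N_K$ of the closed point is the \emph{center} of $x$. For $g\in\O_z$ put $w_x(g)=w(g(x))\in[0,\infty]$. This value is positive exactly when $g\in\mm_z$.

We will use the following remark. Let $Y$ and $y$ be as in \eqref{eq:vojta}, and let $\Theta$ be an effective divisor on $Y$. Write $w(\Theta)$ for the value of a local equation at the center of $w$ on $Y$. Then
\begin{equation}\label{eq:local}
w(\Theta)=\lim\lambda_v(\Theta,y)/T\le\lim h(\Theta,y)/T.
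\end{equation}
This holds although $v$ varies, since the constants in the theory of local heights are bounded independently of the place.

\begin{proposition}\label{prop:place}
Suppose that $\log p_v=o(T)$ and $\Delta(K(x))=o(T)$. Put $\alpha=\lim h(x)/T$, and let $V$ be the Zariski closure of $x$ in $\pp^N_K$.
\begin{itemize}
\item[(a)] If $V=\pp^N_K$, then $w_x(g)\le(N+1)\,\alpha\ord_z(g)$ for all nonzero $g\in\mm_z$.
\item[(b)] If $z$ is not the generic point of $V$, then $w_x(g)\le(N+1)\alpha$ for some $g\in\mm_z$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We record the varying place in an auxiliary coordinate, a device in the spirit of \cite{vojta_rat}. Fix $\eta>0$. Let $\pi_i=p_{v_i}$ if $v_i$ is finite and $\pi_i=1/2$ otherwise, and put
\[
u_i=t_i\,\pi_i^{\lfloor\eta T_i/\log p_{v_i}\rfloor},\qquad t_i\in\zz,\quad 1\le t_i\le T_i.
\]
By Lemma \ref{lem:select} we can choose $t$ so that $u$ is transcendental over $K(x)$. We have $\lim h(u)/T=\eta$ and $0<w(u)\le\eta$. Fix a positive integer $\ell$ with $\ell w(u)\ge w_x(g)$.

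Let $B$ be a smooth projective model of $K$. Then $X=B\times\pp^N\times\pp^1$ is a model of $K(x,u)$. Let $\Gamma$ be an effective divisor on $B\times\pp^N$ with local equation $g$ at $z$, and let $U$ be the divisor $u=0$. Take a log resolution $Y\to X$ of $\Gamma$ and of the ideal $\O(-\Gamma)+\O(-\ell U)$. Write $\O(-E)$ for the pullback of this ideal. Then
\[
E\le\Gamma,\qquad E_{\mathrm{red}}\le U,\qquad w(E)=w_x(g).
\]

Let $c$ be rational with $0<c<1/\ord_z(g)$. Since $\J(c\Gamma)$ is trivial near $z$, we have $\lfloor cE\rfloor\le K_{Y/X}$ above a neighborhood of $z$. So $cE\le K_{Y/X}+U$ near the center of $w$ on $Y$. By \eqref{eq:local},
\[
c\,w_x(g)\le\lim h(K_{Y/X},y)/T+\eta.
\]
Heights on $B$ are $o(T)$, so \eqref{eq:vojta} gives
\[
h(K_{Y/X},y)\le-h(K_X,y)+o(T)=(N+1)h(x)+2h(u)+o(T).
\]
Hence $c\,w_x(g)\le(N+1)\alpha+3\eta$. Let $\eta\to0$ and $c\to1/\ord_z(g)$.

(b) Choose a linear projection $f$ over $\qq$ which induces a finite map $V\to\pp^r_K$, where $r=\dim V$. The point $f(x)$ is generic over $K$ and has height at most $h(x)+O(1)$. Its center is $f(z)$, which is not the generic point. Apply (a) to an element of $\mm_{f(z)}\setminus\mm_{f(z)}^2$, and pull that element back by $f$.
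\end{proof}

\section{Two lemmas on endomorphisms}

\subsection{Minimal models}

Minimality enters only through the next lemma. It says that integrality in a minimal model is close to integrality in a model of least height.

\begin{lemma}\label{lem:minimal}
Let $\phi$ be minimal over $k$, and let $\psi=g^{-1}\phi g$ have height $h_{\min}(\phi)$, where $g\in\mathrm{GL}_{N+1}(k)$. For every effective divisor $D$ of degree $e$ and every $Q\in\pp^N(k)$ outside $g^*D$,
\[
\sum_{v\text{ finite}}\big|\lambda_v(g^*D,Q)-\lambda_v(D,gQ)\big|\le C(N,d)\,e\,H(\phi).
\]
\end{lemma}

\begin{proof}
Fix a finite place $v$. When $\|F\|_v=1$, the resultant identities give
\[
e^{-r_v(\phi)}\|x\|_v^d\le\|F(x)\|_v\le\|x\|_v^d\qquad(x\in\bar k_v^{N+1}).
\]
Put $\mathcal G_F(x)=\lim_n d^{-n}\log\|F^n(x)\|_v$. By telescoping, $\mathcal G_F(x)-\log\|x\|_v$ takes its values in an interval of length $r_v(\phi)/(d-1)$. This remains true if $F$ is rescaled.

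Since $\mathcal G_{g^{-1}Fg}=\mathcal G_F\circ g$, the function $\log\|gx\|_v-\log\|x\|_v$ takes its values in an interval of length $r_v(\phi)+r_v(\psi)$. Also $\|G\|_v=\sup_x|G(x)|_v/\|x\|_v^e$ for a form $G$ of degree $e$. So the term at $v$ is at most $e\,(r_v(\phi)+r_v(\psi))$. Finally, minimality and the product formula give $r(\phi)\le r(\psi)\le\rho\,h(\psi)+C(N,d)$.
\end{proof}

\subsection{Ramification along a backward orbit}

The following is a simple case of the theory of multiplicative cocycles due to Favre \cite{favre} and Gignac \cite{gignac}. We include a proof.

\begin{lemma}\label{lem:backward}
Let $\phi$ be an endomorphism of $\pp^N_K$ of degree $d\ge2$, where $K$ has characteristic $0$. Let $z_0,z_1,\ldots$ be scheme points with $\phi(z_{j+1})=z_j$. Suppose that $\mu_{\phi^j}(z_j)\ge c\,d^{\kappa j}$ for all $j$, where $c,\kappa>0$.
\begin{itemize}
\item[(a)] The point $z_0$ lies on an irreducible closed set $Z$ with $\phi^m(Z)=Z$ and $\mu_{\phi^m}(Z)\ge d^{\kappa m}$ for some $m\ge1$.
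\item[(b)] If $\kappa$ is the codimension of $z_0$, then $Z$ is the closure of $z_0$, and $\phi^{-m}(Z)=Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a subset $C$ put $\nu(C)=\lim_j\frac1j\#\{1\le t\le j:z_t\in C\}$, the limit being along the ultrafilter. This is a finitely additive probability measure, and $\nu(\phi(C))\ge\nu(C)$.

Choose an irreducible closed set of positive measure and of least dimension. Its forward images have the same dimension and at least the same measure, and distinct ones meet in sets of measure zero. So there are finitely many of them, and they end in a cycle $Z_1,\ldots,Z_m$. The union of the cycle is forward invariant and contains infinitely many $z_t$. Therefore it contains all of them, and $\nu(Z_a)=1/m$.

The function $\mu_\phi$ is constant on $Z_a$ outside a proper closed subset, which has measure zero. Hence
\[
\kappa\log d\le\lim_j\frac1j\sum_{t=1}^j\log\mu_\phi(z_t)=\frac1m\sum_a\log\mu_\phi(Z_a).
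\]
Take for $Z$ a member of the cycle containing $z_0$. The right side equals $\frac1m\log\mu_{\phi^m}(Z)$.

(b) The map $\phi^m:Z\to Z$ has degree $d^{m\dim Z}$. So the generic point of $Z$ contributes $\mu_{\phi^m}(Z)\,d^{m\dim Z}$ to the degree $d^{mN}$ of the fiber of $\phi^m$ over itself. Since $\dim Z\ge N-\kappa$, part (a) forces $\dim Z=N-\kappa$, and the fiber has no other point. By flatness, every component of $\phi^{-m}(Z)$ dominates $Z$. Thus $\phi^{-m}(Z)=Z$.
\end{proof}

\section{Integral points in orbits}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
We prove the theorems together. ``Bounded'' means bounded in degree for Theorem \ref{thm:A}, and bounded in size for Theorem \ref{thm:B}. Suppose that $k_i,\phi_i,P_i,D_i,S_i$ satisfy the hypotheses, but that the sequence
$\Sigma_i=I_\epsilon(\phi_i,P_i,D_i,S_i)$ is not bounded. We may assume that $|S_i|=s$, and we regard $S$ as a set of $s$ sequences of places.

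Write $H=H(\phi)$ and $\hh=\hh_\phi$. Change coordinates so that $h(\phi)=h_{\min}(\phi)$, and transport $P$, $D$ and $\Sigma$. Let $G$ define $D$. By Lemma \ref{lem:minimal} and \eqref{eq:cs}, every $y\in\Sigma$ satisfies
\begin{equation}\label{eq:quasi}
\sum_{v\notin S}\lambda_v(G,y)\le(1-\epsilon)e\,h(y)+O(H).
\end{equation}

\medskip
\noindent\emph{Step 1: choosing points with separated heights.}
By Proposition \ref{prop:small} or Corollary \ref{cor:lang}, there is $c>0$ such that the part of $\Sigma$ with $\hh\le cH$ is bounded. In particular $\hh(P)>0$. So each $Q\in\Sigma_i$ equals $\phi_i^{n(Q)}(P_i)$ for a unique $n(Q)$.

Canonical heights along an orbit form a geometric progression of ratio $d$. Hence, for every integer $C\ge1$ and every positive sequence $t$, each of the conditions
\[
n(Q)\le C,\qquad t/C\le\hh(Q)\le Ct,\qquad\hh(Q)\le CH
\]
defines a bounded subset of $\Sigma$. By Lemma \ref{lem:select} we can choose $y_1,y_2,\ldots\in\Sigma$ successively so that:
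\begin{itemize}
\item[(i)] $n(y_j)\to\infty$ and $H=o(\hh(y_j))$, whence $h(y_j)/\hh(y_j)\to1$;
\item[(ii)] $h(y_j)$ is incomparable with $\log p_v$ for $v\in S$, and with $h(y_{j'})$ for $j'\ne j$;
\item[(iii)] for Theorem \ref{thm:A}, the $y_j$ are generic and independent over $k_0(\phi,D)$.
\end{itemize}

\medskip
\noindent\emph{Step 2: replacing $D$ by a divisor of small height.}
Normalize each $y_j$ to have a coordinate equal to $1$. Evaluation at $y_j$ is then a functional on the space $\mathcal F$ of forms of degree $e$ over $\kk$. Let $W\subset\mathcal F^*$ be a subspace of least dimension, say $R$, containing these functionals for infinitely many $j$.

Every proper subspace of $W$ contains them for only finitely many $j$. So we can select $q=sR+1$ of the points, any $R$ of which give a basis of $W$. Renumber them as $y_1,\ldots,y_q$, with $h(y_j)=o(h(y_{j+1}))$.

Choose $R$ monomials whose matrix of values at $y_1,\ldots,y_R$ is invertible. Project $\mathcal F$ onto their span along $W^\perp$, and let $G'$ be the image of $G$. Then $G'(y_j)=G(y_j)\ne0$ for $j\le q$. The matrix of the projection has entries of height $O(h(y_R))$, so
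\[
\sum_{v\notin S}\big(\log\|G'\|_v-\log\|G\|_v\big)\le O(h(y_R)).
\]
Thus \eqref{eq:quasi} holds for $G'$ and $y_j$, with error $O(h(y_R))$. Subtracting from the sum over all places, we get
\begin{equation}\label{eq:prox}
\sum_{v\in S}\lambda_v(G',y_j)\ge h(G')+\epsilon e\,h(y_j)-O(h(y_R))\qquad(1\le j\le q).
\end{equation}

We claim that $h(G')=O(h(y_{q-1}))$. If not, then by \eqref{eq:prox} each $j\le sR$ has a place $v\in S$ with $\lambda_v(G',y_j)\ge h(G')/(2s)$. Some $R$ of these indices share the same place. The coefficients of $G'$ are linear combinations of the corresponding $R$ values $G'(y_j)$, with multipliers of height $O(h(y_{q-1}))$. Hence
\[
\log\|G'\|_v\le\max_j\log|G'(y_j)|_v+O(h(y_{q-1})).
\]
So one of these $R$ local heights is at most $O(h(y_{q-1}))$, a contradiction. This proves the claim.

Let $D'$ be the divisor of $G'$, and put
\[
x=y_q,\qquad T=\hh(x),\qquad K=k_0(\phi,D',y_1,\ldots,y_R).
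\]
All elements of $K$ have height $o(T)$. Let $V$ be the Zariski closure of $x$ in $\pp^N_K$. The space $W^\perp$ is defined over $K$ and vanishes at $x$, so it vanishes on $V$. It contains $G-G'$, and therefore
\begin{equation}\label{eq:same}
V\cap D'=V\cap D\quad\text{in }\pp^N_\kk.
\end{equation}
For Theorem \ref{thm:A}, condition (iii) gives $W=\mathcal F^*$. In that case $D'=D$ and $V=\pp^N_K$.

\medskip
\noindent\emph{Step 3: the backward orbit of the center.}
By \eqref{eq:prox} with $j=q$, some $v\in S$ has $\lambda_v(G',x)\ge\epsilon eT/(2s)$. This local height is $O(T)$. If $v$ is finite, it is also a positive integer multiple of $\log p_v/[k_i:\qq]$. Thus in all cases $\log p_v=O(T)$, and (ii) gives $\log p_v=o(T)$. Let $w$ be the valuation of Section \ref{sec:place} attached to $v$ and $T$.

Since $n=n(x)\to\infty$, the point $x_j=\phi^{n-j}(P)\in\pp^N(\kk)$ is defined for every fixed $j\ge0$. We have
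\[
x_0=x,\qquad\phi(x_{j+1})=x_j,\qquad\lim h(x_j)/T=d^{-j}.
\]
Moreover $h(P)\le d^{-n}T+O(H)=o(T)$, and the $i$-th term of $x_j$ is defined over $k_0(\phi_i,P_i)$. By \eqref{eq:disc},
\[
\Delta(K(x_j))\le\Delta(K(P))=o(T).
\]
So Proposition \ref{prop:place} applies to every $x_j$.

Let $z_j\in\pp^N_K$ be the center of $x_j$. Then $\phi(z_{j+1})=z_j$. A local equation of $D'$ at $z_0$ has value $\lim\lambda_v(G',x)/T$ under $w_x$, and this number is positive and finite. Hence $z_0\in V\cap D'$. The pullback of this equation by $\phi^j$ lies in $\mm_{z_j}$ and does not vanish at $x_j$. So $z_j$ is not the generic point of the closure of $x_j$.

Let $\gamma>0$ be the minimum of $w_x$ on $\mm_{z_0}$. Put $\mathfrak b_j=\mm_{z_0}\O_{z_j}$, using the map $\phi^j$. Its colength is $\mu_j=\mu_{\phi^j}(z_j)$, and
\begin{equation}\label{eq:gamma}
w_{x_j}(g)\ge\gamma\qquad(g\in\mathfrak b_j).
\end{equation}

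For Theorem \ref{thm:A}, each $x_j$ is generic over $K$. By \eqref{eq:gamma} and Proposition \ref{prop:place}(a), every element of $\mathfrak b_j$ has order at least $\gamma d^j/(N+1)$. The ring $\O_{z_j}$ is regular, of dimension equal to the codimension $\kappa\ge1$ of $z_0$. Therefore
\[
\mu_j\ge\frac1{\kappa!}\Big(\frac{\gamma}{N+1}\Big)^\kappa d^{\kappa j}.
\]
By Lemma \ref{lem:backward}(b), the closure $Z$ of $z_0$ satisfies $\phi^{-m}(Z)=Z$ for some $m$. It is contained in $D$.

For Theorem \ref{thm:B}, Proposition \ref{prop:place}(b) gives $g\in\mm_{z_j}$ with $w_{x_j}(g)\le(N+1)d^{-j}$. Since $g^{\mu_j}\in\mathfrak b_j$, inequality \eqref{eq:gamma} gives
\[
\mu_j\ge\frac{\gamma}{N+1}\,d^j.
\]
By Lemma \ref{lem:backward}(a), the point $z_0$ lies on an irreducible $Z$ with $\phi^m(Z)=Z$ and $\mu_{\phi^m}(Z)\ge d^m$. By \eqref{eq:same}, $Z$ meets $D$.

\medskip
\noindent\emph{Step 4: specialization.}
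Replace $Z$ by a suitable geometric component and $m$ by a multiple. The properties just obtained persist. For fixed $m$, $\dim Z$ and $\deg Z$, the existence of a geometrically irreducible $Z$ with these properties is a constructible condition on $(\phi,D)$, by Chevalley's theorem applied to the Chow variety. It holds for the $\kk$-point $(\phi,D)$, so it holds for almost all $(\phi_i,D_i)$. In both theorems this contradicts the hypothesis on $D_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sil}]
Every element of $\PGL_2(\qq)$ is an affine map times an element of $\PGL_2(\zz)$, and conjugation by the latter preserves $r$. So an affine minimal map is minimal, as observed in \cite{bm}. If $\infty$ is totally periodic, then some iterate of $\phi$ is a polynomial, and hence so is $\phi^2$ \cite[Chapter 1]{ads}. Now apply Theorem \ref{thm:A} with $N=1$, $D=(\infty)$, $\epsilon=1/2$, and $S$ the archimedean place.
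\end{proof}

\section{Examples}

Both examples are unconditional. The first shows that Theorem \ref{thm:B} places no restriction on $D$ when $\phi$ is general.

\begin{example}\label{ex:general}
Suppose that $\max_z\mu_{\phi^m}(z)<d^m$ for some $m$. By multiplicativity, $\phi$ has no highly ramified periodic subvariety. It has no proper totally periodic subvariety either, since such a subvariety is highly ramified by the degree count in Lemma \ref{lem:backward}(b). By upper semicontinuity, these maps form a Zariski-open set.

This set is nonempty for all $N$ and $d$. Take an elliptic curve $E$ with complex multiplication by $\sqrt{-d}$, and let $f$ be the induced map of degree $d$ on $E/\{\pm1\}=\pp^1$. All iterates of $f$ have local degrees at most $2$. So all iterates of the induced endomorphism of $\mathrm{Sym}^N\pp^1=\pp^N$ have local degrees at most $2^NN!$.
\end{example}

On $\pp^1$ it suffices to exclude totally periodic divisors. The next example shows that on $\pp^2$, one completely invariant point of $D$ can destroy uniformity.

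\begin{example}\label{ex:counter}
For a positive integer $q$, let $\phi_q$ be given by
\[
F=(X^2+q^2Y^2,\ XY,\ Z^2+YZ),
\]
and let $D$ be the line $Y=0$. Every $\phi_q^{-m}(D)$ with $m\ge1$ contains $XY=0$, so $D$ is not totally periodic. It does contain the completely invariant point $[0:0:1]$.

We first check that $\phi_q$ is minimal over $\qq$. We have $|\Res F|=q^4$. The divergence of $F$ is $\tau=3X+Y+2Z$. Let $J(F)$ be half the determinant of the Hessian matrix of the quadratic form $\tau\circ F$. This is an integer for every integral triple of quadratic forms, and here $J(F)=72q^2-14$.

Suppose that $F'=\lambda\,g^{-1}\circ F\circ g$ is integral, and put $\theta=\lambda^3\det g$. Then
\[
\Res F'=\theta^4\Res F,\qquad J(F')=\theta^2J(F).
\]
The first identity gives $\theta q\in\zz$, and the second then gives $14\theta^2\in\zz$. So $\theta\in\zz$ and $|\Res F'|\ge q^4$, which proves minimality.

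In the coordinates $t=X/Y$ and $u=Z/Y$, the map is
\[
(t,u)\longmapsto\big(t+q^2/t,\ u(u+1)/t\big).
\]
Define $a_0=1$ and $a_{n+1}=a_n+1/a_n$. Given $m$, let $q$ be a common denominator of $a_0,\ldots,a_m$, and put $t_n=qa_n$. Let $(t_n,u_n)$ be the orbit starting from $u_0=4t_0\cdots t_m$. By induction, $u_n$ is an integer divisible by $t_n\cdots t_m$ for $n\le m$. So the first $m+1$ points are $(D,\{\infty\})$-integral.

Since $t_{n+1}\le2t_n$, induction also gives $u_n\ge4t_n$ and $u_{n+1}\ge4u_n$ for all $n$. Meanwhile $t_n\to\infty$ and $t_n\le q(n+1)$. Thus no nonzero polynomial vanishes on the orbit, which is therefore Zariski dense. By Lemma \ref{lem:noeth}, the least degree of a curve through its first $m+1$ points tends to infinity with $m$. The conclusions of both Theorem \ref{thm:A} and Theorem \ref{thm:B} fail for this family.
\end{example}

\section{Further Questions}

For $N\ge2$ there is a gap between the hypotheses of the two theorems. Is the number of integral points in a Zariski-dense orbit uniformly bounded whenever $D$ contains no totally periodic subvariety? We have not proved this. By Theorem \ref{thm:A}, it would follow from a uniform bound for the number of points of such an orbit on a hypersurface of given degree.

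Our constants come from an argument by contradiction, and we have no estimate for them. The first question is how they grow with $|S|$. Step 1 of Section 5 discards a bounded number of iterates for each prime, which suggests asking whether the bound in Theorem \ref{thm:B} can be taken linear in $|S|$.

In Example \ref{ex:counter} the map is minimal, but the map it induces on the pencil of lines through $[0:0:1]$ is not. It would be interesting to know whether non-minimal quotients of this kind explain every failure of Theorem \ref{thm:A} for divisors with a component that is not totally periodic.

\end{document}
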